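\documentclass[10pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\tB}{\tilde{\mathfrak{B}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\operatorname{GL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{THM}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{REM}{Remark}

\begin{document}

\title[Toric principal bundles: an elementary proof]{Toric principal bundles and piecewise linear maps: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

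\begin{abstract}
Kaveh and Manon showed that framed toric principal $G$-bundles correspond to integral piecewise linear maps into the cone over the Tits building of $G$. We give a short and self-contained proof, which works for every linear algebraic group over an algebraically closed field of any characteristic. Over an affine chart, we cut out a trivializing section by $\dim G$ eigenfunctions of the torus. This replaces the \'etale slice theorem and the equivariant Oka principle with two textbook theorems of Krull. The passage to the building then follows from one identity for transition functions.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
In this paper we give an elementary proof of the theorem of Kaveh and Manon \cite{KM} that classifies toric principal bundles by piecewise linear maps. The proof includes the equivariant triviality of these bundles on affine charts, which is the deepest ingredient of the theorem and for which \cite{KM} relies on other work.

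Toric vector bundles were described by Kaneyama \cite{Kaneyama} through cocycles and by Klyachko \cite{Klyachko} through filtrations. Biswas, Dey and Poddar \cite{BDP, BDP-Serre, BDP-Tannakian} found versions of both descriptions for principal bundles. The description by buildings in \cite{KM} has since been used to construct moduli spaces \cite{HuangKaveh} and has been extended to toric stacks \cite{AGP}.

The idea of our proof is the following. Suppose an affine chart has a torus fixed point, and let $p$ be a point of the bundle above it. After twisting the torus action by a homomorphism to $G$, we can assume that $p$ is fixed as well. Choose eigenfunctions of the torus that restrict to local coordinates on the fiber at $p$, and set them equal to zero. The component of the zero set through $p$ turns out to be a section over the entire chart. Two sections obtained in this way differ by a map of the form $\psi(t)\phi(t)^{-1}$, for homomorphisms $\phi$, $\psi$ from the torus to $G$. The value of this map at the distinguished point of a cone is the group element that glues the corresponding pieces of the building.

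Let $\kk$ be an algebraically closed field and $X_\Sigma$ the toric variety of a fan $\Sigma$, with torus $T$. A \emph{toric principal $G$-bundle} is a $T$-equivariant principal $G$-bundle on $X_\Sigma$, and a \emph{frame} is a point of its fiber over $1 \in T$. The cone over the building, $\tB(G)$, is a union of vector spaces, namely the real cocharacter spaces of the maximal tori of $G$. A map $|\Sigma| \to \tB(G)$ is \emph{integral piecewise linear} if it takes each cone linearly into one of these spaces, with lattice points going to lattice points. A homomorphism $\alpha: G \to G'$ gives a map $\hat\alpha: \tB(G) \to \tB(G')$. We prove the following (Theorem \ref{th-main}).

\begin{THM}[Main theorem] \label{th-intro}
For any linear algebraic group $G$ over $\kk$, there is a bijection $\cP \mapsto \Phi_\cP$ from isomorphism classes of framed toric principal $G$-bundles on $X_\Sigma$ to integral piecewise linear maps $|\Sigma| \to \tB(G)$. Given $\alpha: G \to G'$, an $\alpha$-equivariant morphism of framed toric principal bundles $\cP \to \cP'$ exists exactly when $\Phi_{\cP'} = \hat\alpha \circ \Phi_\cP$.
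\end{THM}

In \cite[Theorems 2.2 and 2.4]{KM} this is stated in three cases: for reductive groups, for all groups when $\kk = \C$, and for all groups if one restricts to locally equivariantly trivial bundles. We treat the three at once, by proving that the last restriction is vacuous (Theorem \ref{th-local}).

\begin{THM} \label{th-intro-local}
For any linear algebraic group $G$ over $\kk$, every toric principal $G$-bundle on an affine toric variety is equivariantly trivial.
\end{THM}

For reductive $G$, Theorem \ref{th-intro-local} is derived in \cite[Theorem 4.1]{BDP-Tannakian} from the \'etale slice theorem of Bardsley and Richardson \cite{BR}. For $\kk = \C$ it is derived in \cite{BDP-Serre} from the equivariant Oka principle \cite{HK}. The introduction of \cite{KM} asks whether there is a non-reductive counterexample in positive characteristic, and Theorem \ref{th-intro-local} says there is none. This can also be deduced from Wedhorn's lifting theorem for bundles on henselian pairs of stacks \cite{Wedhorn}, which rests on work of Alper, Hall and Rydh \cite{AHR}. Our contribution is thus the proof, in which all of these tools give way to Krull's principal ideal theorem and Krull's intersection theorem.

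The rest of the argument also becomes shorter. In \cite{KM} one embeds $G$ in a general linear group, compares one-parameter subgroups using a basis adapted to two flags, and invokes Klyachko's filtrations to see that $\Phi_\cP$ is well defined. (The comparison is simplified in \cite[Section 2.1]{AGP} for connected reductive groups over $\C$.) Here a single statement, Proposition \ref{prop-extension}, shows that $\Phi_\cP$ is well defined, describes the morphisms and constructs the bundles.

\begin{REM}
Several ingredients are borrowed. The correspondence itself, including the formula for the transition functions, is that of \cite{KM}, and the ``if'' half of Proposition \ref{prop-extension} is a form of \cite[Lemma 2.6]{KM} that needs no representation. The homomorphism attached to a fixed fiber, and the reduction to full dimensional cones, are as in \cite{BDP, BDP-Serre, BDP-Tannakian}. Taking eigenfunctions as coordinates at a fixed point is a classical device \cite{BB} that also underlies slice theorems; for vector bundles, compare the use of eigensections in \cite[Proposition 2.1.1]{Klyachko}. Our closed embedding argument is a variant of the usual one for attractive fixed points (see \cite[Appendix]{Brion}).
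\end{REM}

\begin{REM}
For non-reductive $G$, the gluing in $\tB(G)$ has to be understood through one-parameter subgroups, as it is in the proofs of \cite{KM}, and not through parabolic subgroups. See Remark \ref{rem-compare} and Example \ref{ex-affine-group}.
\end{REM}

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item $G$ is a linear algebraic group over $\kk$, that is, a smooth affine group. It need not be connected or reductive. We put $d = \dim G$.
\item $\Lambda^\vee(H)$ is the cocharacter lattice of a torus $H$, and $\Lambda^\vee_\R(H) = \Lambda^\vee(H) \otimes \R$.
\item $T$ is a torus of dimension $n$, $N = \Lambda^\vee(T)$, and $M$ is the dual lattice. The character given by $u \in M$ is $\chi^u$.
\item $\Sigma$ is a fan in $N_\R$ with support $|\Sigma|$. We view $T$ as the open orbit of $X_\Sigma$, with base point $x_0 = 1$.
\item For $\sigma \in \Sigma$, the chart $X_\sigma$ has coordinate ring $\bigoplus_{u \in \sigma^\vee \cap M} \kk \chi^u$. The subtorus $T_\sigma$ has cocharacter lattice $N \cap \operatorname{span}(\sigma)$. It is a direct factor of $T$ and fixes the distinguished point $x_\sigma \in X_\sigma$ (see \cite{Fulton}).
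\end{itemize}

\section{Preliminaries}

\subsection{Principal bundles and commutative algebra} \label{subsec-bundles}
A \emph{principal $G$-bundle} $\pi: \cP \to X_\Sigma$ is a scheme over $X_\Sigma$ with a right $G$-action that is \'etale locally isomorphic to $X_\Sigma \times G$. (Theorem \ref{th-local} will show that toric bundles are Zariski locally trivial, so the choice of topology does not matter.) The map $\pi$ is affine and smooth, with fibers isomorphic to $G$. Hence $\cP$ is reduced and separated of pure dimension $n+d$, and $\pi^{-1}(T)$ is dense in it. A section $e$ over an open set gives a trivialization $(x, g) \mapsto e(x)g$ there. Thus any two sections differ by a morphism to $G$.

The bundle is \emph{toric} if it carries a left $T$-action that commutes with $G$ and makes $\pi$ equivariant. A \emph{frame} is a point $p_0 \in \pi^{-1}(x_0)$. Let $\alpha: G \to G'$ be a homomorphism, and let $(\cP, p_0)$ and $(\cP', p'_0)$ be framed toric bundles with groups $G$ and $G'$. An \emph{$\alpha$-morphism} is a morphism $F: \cP \to \cP'$ over $X_\Sigma$ with $F(p_0) = p'_0$ and $F(tyg) = tF(y)\alpha(g)$ for all $t \in T$, $y \in \cP$, $g \in G$. When $\alpha$ is the identity, such an $F$ is an isomorphism, as is every map of principal $G$-bundles.

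We will use the weight decomposition of a rational $T$-module and the following two facts (see \cite[Theorem 10.2, Corollaries 13.4 and 5.4]{Eisenbud}).
\begin{itemize}
\item \emph{Principal ideal theorem.} In an affine variety of pure dimension $m$, each irreducible component of the common zero set of $d$ regular functions has dimension at least $m-d$.
\item \emph{Intersection theorem.} If $\fm$ is a proper ideal in a Noetherian domain, then $\bigcap_j \fm^j = 0$.
\end{itemize}

\subsection{The cone over the Tits building} \label{subsec-building}
We recall the construction of the building from cocharacters; see \cite[Section 2.2]{Mumford}, \cite[Section 1.3]{KM} and, for non-reductive groups, \cite{BMR}. In order to treat real and integral points together, we allow real exponents. Let $K$ be the ring of finite sums $\sum a_r s^r$ with $a_r \in \kk$ and $r \in \R$, and let $\cO$ be the subring of sums with all $r \geq 0$. For an affine variety $Y$, one can think of $Y(\cO) \subset Y(K)$ as the points that have a limit as $s \to 0$.

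For a torus $H$ and $\lambda \in \Lambda^\vee_\R(H)$, let $s^\lambda \in H(K)$ be the point at which each character $u$ takes the value $s^{\langle u, \lambda \rangle}$. For example, it is immediate that
\begin{equation} \label{equ-sv}
s^v \in T_\sigma(K) \quad \text{and} \quad s^v \in X_\sigma(\cO), \qquad \text{for all } v \in \sigma.
\end{equation}
If $H \subset G$, we have the subgroup
$$P_\lambda = \{ g \in G \mid s^\lambda g s^{-\lambda} \in G(\cO) \}.$$

\begin{definition}[Cone over the building] \label{def-building}
The set $\tB(G)$ is the disjoint union of the spaces $\Lambda^\vee_\R(H)$, over all maximal tori $H \subset G$, modulo the relation
$$\lambda \sim \mu \quad \Longleftrightarrow \quad s^\mu = g s^\lambda g^{-1} \text{ for some } g \in P_\lambda.$$
\end{definition}

This is an equivalence relation, since $\lambda \sim \mu$ gives $P_\mu = g P_\lambda g^{-1} = P_\lambda$. Note that
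\begin{equation} \label{equ-limit}
\lambda \sim \mu \quad \Longrightarrow \quad s^\mu s^{-\lambda} = g \, (s^\lambda g^{-1} s^{-\lambda}) \in G(\cO).
\end{equation}
If $\lambda$ and $\mu$ belong to the same torus $H$, this says that every character of $H$ is nonnegative on $\mu - \lambda$, and so $\mu = \lambda$. Thus each $\Lambda^\vee_\R(H)$ embeds in $\tB(G)$, as the \emph{cone over the apartment} of $H$.

A homomorphism $\alpha: G \to G'$ maps each maximal torus $H$ into a maximal torus $H'$. If $\lambda \mapsto \lambda'$ is the induced linear map $\Lambda^\vee_\R(H) \to \Lambda^\vee_\R(H')$, then $\alpha(s^\lambda) = s^{\lambda'}$ and $\alpha(P_\lambda) \subset P_{\lambda'}$. We therefore get a well-defined map $\hat\alpha: \tB(G) \to \tB(G')$, compatibly with composition. In particular, a homomorphism $\phi: T \to G$ gives a map $\hat\phi: N_\R = \tB(T) \to \tB(G)$.

\subsection{Homomorphisms that agree on a cone}
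The next proposition is the only link that we need between toric geometry and the building.

\begin{proposition} \label{prop-extension}
Let $\phi, \psi: T \to G$ be homomorphisms and let $\sigma \in \Sigma$. The map $c(t) = \psi(t)\phi(t)^{-1}$ extends to a morphism $X_\sigma \to G$ if and only if $\hat\phi = \hat\psi$ on $\sigma$.
\end{proposition}

\begin{proof}
Both directions come from the identity
\begin{equation} \label{equ-c}
c(tx) = \psi(t) \, c(x) \, \phi(t)^{-1}, \qquad t, x \in T.
\end{equation}

Suppose $c$ extends. By density, \eqref{equ-c} holds for all $x \in X_\sigma$. Put $g = c(x_\sigma)$. Since $T_\sigma$ fixes $x_\sigma$, we get $\psi = g \phi g^{-1}$ on $T_\sigma$. Let $v \in \sigma$ and write $\phi(s^v) = s^\lambda$. By \eqref{equ-sv},
$$\psi(s^v) = g s^\lambda g^{-1} \quad \text{and} \quad s^\lambda g^{-1} s^{-\lambda} = g^{-1} c(s^v) \in G(\cO).$$
Hence $g \in P_\lambda$ and $\hat\phi(v) = \hat\psi(v)$.

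Conversely, suppose $\hat\phi = \hat\psi$ on $\sigma$. Let $f \in \kk[G]$ and expand $f \circ c = \sum_u a_u \chi^u$. For $v \in \sigma$ we have $c(s^v) \in G(\cO)$ by \eqref{equ-limit}. Then \eqref{equ-c} gives $c(ts^v) \in G(\cO)$ for all $t \in T$, so that
$$f(c(ts^v)) = \sum_u a_u \chi^u(t) \, s^{\langle u, v \rangle} \in \cO.$$
As characters are linearly independent, $a_u = 0$ whenever $\langle u, v \rangle < 0$. This holds for every $v \in \sigma$, so $f \circ c \in \kk[X_\sigma]$. Since $G$ is affine, $c$ extends.
\end{proof}

\begin{remark}[Comparison of definitions] \label{rem-compare}
This remark only matches our conventions with those of \cite{KM}. For $X_\sigma = \mathbb{A}^1$, Proposition \ref{prop-extension} says that one-parameter subgroups $\lambda$, $\mu$ give the same point of $\tB(G)$ exactly when $\lim_{s \to 0} \mu(s)\lambda(s)^{-1}$ exists. This is the description of lattice points that \cite{KM} uses for every $G$.

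For connected reductive $G$, the group $P_\lambda$ is the parabolic subgroup of the open Weyl chamber face containing $\lambda$. This is standard for integral $\lambda$. It follows for real $\lambda$ because, as one sees by writing $G$ as a matrix group with $H$ diagonal, $P_\lambda$ depends only on the signs of finitely many characters at $\lambda$. In \cite{KM}, the faces of a parabolic subgroup $P$ in $\Lambda^\vee_\R(H)$ and $\Lambda^\vee_\R(H')$ are glued using an element $g \in P$ with $gHg^{-1} = H'$. This is our relation: in Definition \ref{def-building}, with $\mu \in \Lambda^\vee_\R(H')$, both $H$ and $g^{-1}H'g$ are maximal tori of the centralizer of $s^\lambda$, so we can adjust $g$ by this centralizer to get $gHg^{-1} = H'$. Finally, $\tB(G) = \tB(G^\circ)$. Indeed, for $g \in P_\lambda$ the value of $s^\lambda g s^{-\lambda}$ at $s=0$ centralizes $s^\lambda$ and lies in the same component as $g$, so we can also adjust $g$ to lie in $G^\circ$.
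\end{remark}

\section{Toric principal bundles and piecewise linear maps}

\begin{definition}[Piecewise linear map, after \cite{KM}] \label{def-plm}
A map $\Phi: |\Sigma| \to \tB(G)$ is \emph{integral piecewise linear} if each $\sigma \in \Sigma$ has a maximal torus $H_\sigma$ such that $\Phi_{|\sigma}$ is a linear map into $\Lambda^\vee_\R(H_\sigma)$ taking $\sigma \cap N$ into $\Lambda^\vee(H_\sigma)$.
\end{definition}

Such a linear map comes from a homomorphism $T_\sigma \to H_\sigma$, which extends to $T$ because $T_\sigma$ is a direct factor. Conversely, every homomorphism $T \to G$ has its image in a maximal torus. So $\Phi$ is integral piecewise linear precisely when, on each cone $\sigma$, it equals $\hat\phi_\sigma$ for some homomorphism $\phi_\sigma: T \to G$.

\begin{definition}[Adapted homomorphism] \label{def-adapted}
Let $(\cP, p_0)$ be a framed toric principal $G$-bundle. A homomorphism $\phi: T \to G$ is \emph{adapted to $\cP$ over $\sigma$} if the section
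\begin{equation} \label{equ-section}
e(t) = t \, p_0 \, \phi(t)^{-1}, \qquad t \in T,
\end{equation}
extends to a section of $\cP$ over $X_\sigma$.
\end{definition}

In that case $te(x) = e(tx)\phi(t)$ on $X_\sigma$, by density. So $e$ identifies $\cP_{|X_\sigma}$ with $X_\sigma \times G$, equipped with the frame $(x_0, 1)$ and the action
\begin{equation} \label{equ-action}
t(x, g) = (tx, \phi(t)g).
\end{equation}
A toric bundle of this form is called \emph{equivariantly trivial}. We can now state the main theorem with an explicit bijection.

\begin{theorem} \label{th-main}
Let $G$ be a linear algebraic group over $\kk$.
\begin{itemize}
\item[(a)] For each framed toric principal $G$-bundle $\cP$ on $X_\Sigma$ there is a unique integral piecewise linear map $\Phi_\cP$ such that $\Phi_\cP = \hat\phi$ on $\sigma$ whenever $\phi$ is adapted to $\cP$ over $\sigma$.
\item[(b)] Let $\alpha: G \to G'$ be a homomorphism of linear algebraic groups and $\cP'$ a framed toric principal $G'$-bundle. An $\alpha$-morphism $\cP \to \cP'$ exists if and only if $\Phi_{\cP'} = \hat\alpha \circ \Phi_\cP$, and it is then unique.
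\item[(c)] The assignment $\cP \mapsto \Phi_\cP$ is a bijection from isomorphism classes of framed toric principal $G$-bundles to integral piecewise linear maps $|\Sigma| \to \tB(G)$.
\end{itemize}
\end{theorem}

We first prove the local statement.

\begin{theorem} \label{th-local}
A framed toric principal $G$-bundle has an adapted homomorphism over every cone $\sigma \in \Sigma$.
\end{theorem}

\begin{proof}
We may assume $X_\Sigma = X_\sigma$, so that $\cP$ is affine. It suffices to find a homomorphism $\phi: T \to G$ and a section $e: X_\sigma \to \cP$ with
\begin{equation} \label{equ-equivariant}
e(tx) = t \, e(x) \, \phi(t)^{-1}.
\end{equation}
Indeed, if $p_0 = e(x_0)g$, then the section $eg$ shows that $g^{-1}\phi g$ is adapted.

Suppose first that $\dim \sigma = n$, so that $T$ fixes $x_\sigma$. Pick $p \in \pi^{-1}(x_\sigma)$ and define a homomorphism $\phi: T \to G$ by $tp = p\phi(t)$. Then
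$$t * y = t \, y \, \phi(t)^{-1}$$
is a new action of $T$ on $\cP$. It fixes $p$, and $\pi$ is still equivariant. We grade $\kk[\cP]$ by the weights of this action.

The ideal of $p$ is spanned by weight vectors, and the fiber $\pi^{-1}(x_\sigma) \cong G$ is smooth of dimension $d$. So there are weight vectors $z_1, \ldots, z_d \in \kk[\cP]$ that vanish at $p$ and give a basis for the cotangent space of the fiber at $p$. Let $Z$ be an irreducible component of $\{z_1 = \cdots = z_d = 0\}$ containing $p$, with its reduced structure. It is stable under $*$ because $T$ is connected, and $\dim Z \geq n$ by the principal ideal theorem. We claim that $\pi: Z \to X_\sigma$ is an isomorphism. Its inverse is then a section satisfying \eqref{equ-equivariant}.

Let $R = \kk[Z]$, let $\fm \subset R$ be the ideal of $p$, and let $A \subset R$ be the image of $\kk[X_\sigma]$. All three are $M$-graded, and $\dim A_u \leq 1$ for every $u \in M$. By the choice of the $z_i$, the cotangent space of $\cP$ at $p$ is spanned by the $z_i$ and by functions pulled back from $X_\sigma$. Since the $z_i$ vanish on $Z$, the space $\fm/\fm^2$ is spanned by elements of $A \cap \fm$. Taking products, each $\fm^j/\fm^{j+1}$ is spanned by elements of $A \cap \fm^j$. Hence $R = A + \fm^j$, that is,
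$$R_u = A_u + (\fm^j)_u \qquad \text{for all } u \in M \text{ and } j \geq 1.$$
For fixed $u$, the subspaces $(\fm^j)_u \subset R_u$ decrease with $j$ and have codimension at most one, so they are eventually constant. By the intersection theorem they are eventually zero. Therefore $R = A$, and $Z \to X_\sigma$ is a closed embedding. Since $X_\sigma$ is an irreducible variety of dimension $n \leq \dim Z$, the claim follows.

For a general cone, write $T = T_\sigma \times T'$. Then $X_\sigma = Y \times T'$, where $Y$ is the toric variety for $T_\sigma$ given by $\sigma$ in its own span. The case already treated gives $\phi_1: T_\sigma \to G$ and a section $e_1$ over $Y \times \{1\}$. Then $\phi(t, t') = \phi_1(t)$ and $e(y, t') = t' e_1(y)$ satisfy \eqref{equ-equivariant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
We take the three parts in order.

{\bf Step 1:} Let $\phi$ and $\psi$ be adapted to $\cP$ over cones $\sigma$ and $\tau$, possibly equal, with sections $e$ and $e'$. On $X_\sigma \cap X_\tau = X_{\sigma \cap \tau}$ we have $e = e'c$ for a morphism $c$ to $G$, and \eqref{equ-section} gives $c = \psi\phi^{-1}$ on $T$. By Proposition \ref{prop-extension}, $\hat\phi = \hat\psi$ on $\sigma \cap \tau$. Since every cone has an adapted homomorphism by Theorem \ref{th-local}, this proves (a).

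{\bf Step 2:} The map $(t, g) \mapsto tp_0g$ identifies $T \times G$ with $\pi^{-1}(T)$. On this dense open set, an $\alpha$-morphism must be given by
$$F(tp_0g) = t \, p'_0 \, \alpha(g).$$
By density, an extension of $F$ over a chart is unique and equivariant, and such extensions agree on overlaps. So we only need to decide when $F$ extends over each $X_\sigma$. Let $\phi$ and $\phi'$ be adapted to $\cP$ and $\cP'$ over $\sigma$. In the corresponding trivializations,
$$F(t, g) = \big(t, \ \phi'(t) \, \alpha(\phi(t))^{-1} \alpha(g)\big).$$
This extends over $X_\sigma$ exactly when $\phi' \cdot (\alpha \circ \phi)^{-1}$ does. By Proposition \ref{prop-extension}, that happens exactly when $\Phi_{\cP'} = \hat\alpha \circ \Phi_\cP$ on $\sigma$. This proves (b).

{\bf Step 3:} Part (b), with $\alpha$ the identity, shows that $\cP \mapsto \Phi_\cP$ is well defined and injective on isomorphism classes. Now let $\Phi$ be integral piecewise linear, with $\Phi = \hat\phi_\sigma$ on each cone $\sigma$. By Proposition \ref{prop-extension}, $c_{\tau\sigma} = \phi_\tau\phi_\sigma^{-1}$ extends to $X_\sigma \cap X_\tau$. These maps form a cocycle, because they do so on $T$. Glue the bundles $X_\sigma \times G$ by $(x, g) \mapsto (x, c_{\tau\sigma}(x)g)$. The actions \eqref{equ-action} given by the $\phi_\sigma$ match by \eqref{equ-c}, and the frames $(x_0, 1)$ match because $c_{\tau\sigma}(x_0) = 1$. We obtain a framed toric bundle $\cP$. In the chart of $\sigma$ we have $tp_0\phi_\sigma(t)^{-1} = (t, 1)$, so $\phi_\sigma$ is adapted over $\sigma$. Hence $\Phi_\cP = \Phi$, which proves (c).
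\end{proof}

We end with an example showing why, for non-reductive groups, $\tB(G)$ must be glued as in Definition \ref{def-building}. That the groups $P_\lambda$ need not be parabolic in this case is also noted in \cite{BMR} and \cite{AGP}.

\begin{example}[The affine group] \label{ex-affine-group}
Let $G \subset \GL(2)$ be the group of matrices with second row $(0, 1)$. For $b \in \kk$ consider the one-parameter subgroup
$$\lambda_b(t) = \begin{pmatrix} t^{-1} & b(1 - t^{-1}) \\ 0 & 1 \end{pmatrix}.$$
The $\lambda_b$ are conjugate in $G$, and $G$ is its own only parabolic subgroup. Gluing along parabolic subgroups would therefore identify all of them. But the upper right entry of $\lambda_b(t)\lambda_{b'}(t)^{-1}$ is $(b - b')(1 - t^{-1})$, which has a pole at $0$ unless $b = b'$. So the $\lambda_b$ are distinct points of $\tB(G)$, and the framed toric bundles on $\mathbb{A}^1$ that they define by \eqref{equ-action} are pairwise non-isomorphic.
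\end{example}

\end{document}
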